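\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\newcommand\bC{{\mathbb C}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bS{{\mathbb S}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cN{{\mathcal N}}
\newcommand\cP{{\mathcal P}}
\newcommand\cZ{{\mathcal Z}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Det}{Det}
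\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sph}[2]{C(\bS^{#1}_{#2})}
\newcommand{\ldim}[2]{\dim^{#2}_{\mathrm{LT}}(#1)}
\newcommand{\wdim}[2]{\dim^{#2}_{\mathrm{WLT}}(#1)}
\newcommand{\sdim}[2]{\dim^{#2}_{\mathrm{SLT}}(#1)}

\begin{document}

\title{Deformation, homotopy and equivariant dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a homotopy invariance theorem for $\theta$-deformations. If a torus action on a $C^*$-algebra extends to a compact connected Lie group whose center has dimension at most one, then all of the resulting deformations become homotopy equivalent after tensoring with the Jiang-Su algebra. For manifolds, the generic deformations are homotopy equivalent without tensoring. In particular, the equivariant homotopy type of a noncommutative $\theta$-sphere depends only on the rational entries of $\theta$. As a consequence, we compute the strong local-triviality dimension of the $\bZ/q$ rotation action on every $\theta$-sphere. It is infinite if some entry of $\theta$ is rational with denominator not coprime to $q$, and otherwise it equals the dimension of the sphere. We also classify the noncommutative $3$-spheres up to homotopy, and show that the equivalences between non-isomorphic ones cannot be smooth.
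\end{abstract}

\section{Introduction}

By the Borsuk-Ulam Theorem, a continuous odd map $\bS^k\to\bS^m$ can exist only if $m\ge k$. This bound is sharp because of the identity map. When $\bS^k$ is made noncommutative, the bound survives but the identity map does not. The $\theta$-spheres $\sph{k}{\theta}$ of \cite{mats,no,cl} are generated by normal elements that commute only up to phases $\exp(2\pi i\theta_{jl})$, and Passer \cite{passer} showed that an odd morphism $C(\bS^m)\to\sph{k}{\theta}$ still forces $m\ge k$. For irrational phases, it is not evident that such a morphism exists for any $m$ at all.

The least such $m$ is the \emph{strong local-triviality dimension} of the antipodal action. It is one of three dimensions introduced by Gardella, Hajac, Tobolski and Wu \cite{ghtw} in connection with the conjectures of \cite{bdh}. Chirvasitu and Passer \cite{cp} studied how these dimensions respond to deformation, and computed the strong dimension of $\theta$-spheres in two situations. For $\bZ/2$ it equals $k$ when all entries of $\theta$ are rational with odd denominator. For $\bZ/q$ acting on a $3$-sphere it is infinite when $\theta$ has denominator exactly $q$, and they explain why their argument stops short of multiples of $q$. Their finiteness argument uses central powers of the generators, so it does not apply when an entry is irrational.

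We settle all cases. For every $\theta$, every $k$ and every $q\ge 2$ (with $q=2$ when $k$ is even), Theorem \ref{th:slt} states that
\begin{equation}\label{eq:answer}
\sdim{\sph{k}{\theta}}{\bZ/q}=
\begin{cases}
\infty&\text{if some $\theta_{jl}$ is rational with denominator not coprime to $q$},\\
k&\text{otherwise}.
\end{cases}
\end{equation}

The morphisms needed for \eqref{eq:answer} come from a general principle, which is our main result. Rieffel \cite{rief-k} proved that deformation preserves $K$-theory. It cannot preserve homotopy type in general, as the noncommutative tori show. Suppose, however, that the torus action on $A$ extends to a compact connected Lie group with center of dimension at most one, such as $U(n)$ or a semisimple group. We show in Theorem \ref{th:stable} that there are then homotopy equivalences
\begin{equation*}
A_\theta\otimes\cZ\ \simeq\ A\otimes\cZ\qquad\text{for all }\theta,
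\end{equation*}
where $\cZ$ is the Jiang-Su algebra. For the Connes-Landi deformations of a manifold $X$ with such a symmetry group, Theorem \ref{th:unstable} removes $\cZ$. In particular,
\begin{equation*}
C(X_\phi)\ \simeq\ C(X_\theta)\qquad\text{for all generic $\phi$ and $\theta$},
\end{equation*}
and every deformation, including $C(X)$ itself, admits a morphism to a generic one that is invertible on $K$-theory. This applies to spheres, projective spaces, flag manifolds and compact semisimple groups. The morphisms are equivariant for a prescribed finite central subgroup, so all three local-triviality dimensions are constant, and minimal, at generic parameters.

The proof starts from the bi-Galois objects that relate different deformations (see \cite{rief-toral,bichon}). We observe that under our hypothesis their traces are integer-valued on $K_0$. They therefore embed in $\cZ$, by the classification of embeddings due to Carri\'on, Gabe, Schafhauser, Tikuisis and White \cite{cgstw}, which is our principal external input. In Section \ref{se:fields} we make such embeddings vary continuously along a field. Section \ref{se:def} turns them into homotopy equivalences. Section \ref{se:sph} treats spheres: it contains the obstruction responsible for the infinite values in \eqref{eq:answer}, the homotopy classification of the $3$-spheres, and a rigidity result showing that the principle fails for smooth morphisms.

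\section{Preliminaries}

Our $C^*$-algebras are unital and, apart from sequence algebras $A_\infty:=\ell^\infty(A)/c_0(A)$, separable. Morphisms are unital $*$-homomorphisms and tensor products are minimal. Traces are extended to matrices without normalization. We write $e(x):=\exp(2\pi ix)$ and regard $\bZ/q$ as a subgroup of $\bS^1$.

Let $G$ be a compact group. For a $G$-algebra $A$, the strong dimension $\sdim{A}{G}$ is the least $d$ for which there is an equivariant morphism $C(E_dG)\to A$, where $E_dG$ is the join of $d+1$ copies of $G$. When $G=\bZ/q$, such a morphism provides commuting normal elements
\begin{equation}\label{eq:tuple}
a_0,\ldots,a_d\in A,\qquad \zeta\triangleright a_i=\zeta a_i\quad(\zeta\in\bZ/q),\qquad \sum_i a_ia_i^*=1.
\end{equation}
For $G=\bZ/2$, the plain dimension $\ldim{A}{G}$ is the least $d$ such that $1$ is a sum of $d+1$ squares of odd self-adjoint elements, and the weak dimension $\wdim{A}{G}$ only asks that the sum be invertible. See \cite{ghtw} for general $G$. If there is an equivariant morphism $A\to B$, then each dimension of $B$ is at most that of $A$.

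Give the set $\Hom^G(C,A)$ of equivariant morphisms the point-norm topology. Homotopies are paths in this space, and an \emph{equivalence} is a $G$-equivariant homotopy equivalence. By the Yoneda lemma, $A\to B$ is an equivalence exactly when $\Hom^G(C,A)\to\Hom^G(C,B)$ is a weak homotopy equivalence for all $C$. We call $A\to B$ a \emph{fibration} if these maps are Serre fibrations. Since $\Hom^G(C,-)$ preserves pullbacks, the usual gluing lemma for spaces gives the following.

\begin{lemma}\label{le:glue}
Consider a morphism from a diagram $A_1\to A_0\leftarrow A_2$ of $G$-algebras to a diagram $B_1\to B_0\leftarrow B_2$. If $A_1\to A_0$ and $B_1\to B_0$ are fibrations and each $A_i\to B_i$ is an equivalence, then the induced morphism of pullbacks is an equivalence.\qed
\end{lemma}

Next, let $T$ be a torus with character lattice $\Lambda$. A \emph{form} is an alternating bi-additive map $\theta:\Lambda\times\Lambda\to\bR$. The noncommutative torus $N_\theta$ is generated by unitaries $u^\lambda=u_\theta^\lambda$, $\lambda\in\Lambda$, subject to
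\begin{equation}\label{eq:torus}
u^\lambda u^\kappa=e\left(-\tfrac12\theta(\lambda,\kappa)\right)u^{\lambda+\kappa}.
\end{equation}
It has a faithful tracial state $\tr$ that vanishes on $u^\lambda$ for $\lambda\ne0$, and an action $\beta_t(u^\lambda)=\lambda(t)u^\lambda$. If $T$ acts on $A$ with spectral subspaces $A[\lambda]$, then the Rieffel deformation \cite{rief-def} can be realized, as in \cite{cdv}, by
\begin{equation*}
A_\theta:=\overline{\operatorname{span}}\{a^\theta:=a\otimes u^\lambda\ |\ a\in A[\lambda],\ \lambda\in\Lambda\}\subseteq A\otimes N_\theta.
\end{equation*}
This is the fixed-point algebra of the diagonal action in which $t$ acts on $N_\theta$ by $\beta_t^{-1}$. For a compact right $T$-space $X$, it becomes
\begin{equation}\label{eq:functions}
C(X_\theta):=C(X)_\theta=\{f\in C(X,N_\theta)\ |\ f(xt)=\beta_t(f(x))\}.
\end{equation}

The following form of the $K$-theory invariance is known \cite{rief-k,sangha}. We include the short argument.

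\begin{lemma}\label{le:k}
Let $X$ be a compact metrizable $T$-space and $(\theta_s)_{s\in[0,1]}$ a continuous path of forms. The algebras $C(X_{\theta_s})$ are nuclear and satisfy the UCT. They are the fibers of a $C[0,1]$-algebra $\cA$ generated by the sections $s\mapsto a^{\theta_s}$, and every evaluation $\cA\to C(X_{\theta_s})$ is an isomorphism on $K$-theory.
\end{lemma}
\begin{proof}
Let $\cN$ be the $C[0,1]$-algebra defined by \eqref{eq:torus} with $\theta_s$ in place of $\theta$, and put $\cA:=(C(X)\otimes\cN)^T$. Taking fixed points is exact, so the fibers are as stated. Every spectral subspace of $C(X)\otimes\cN$ contains a unitary. Hence $\cA$ is a full corner of $(C(X)\otimes\cN)\rtimes T$, which is obtained from the type I algebra $C[0,1]\otimes(C(X)\rtimes T)$ by $\dim T$ successive crossed products by $\bZ$. The same holds fiberwise, compatibly with evaluation. Nuclearity and the UCT follow, and the last claim comes from the Pimsner-Voiculescu sequence and the five lemma.
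\end{proof}

For the diagonal torus of $U(n)$ acting on $\bS^{2n-1}$, forms are antisymmetric $n\times n$ matrices. By \cite[Theorem 2.5]{no}, \eqref{eq:functions} is then the universal algebra $\sph{2n-1}{\theta}$ on normal generators with
\begin{equation*}
z_lz_j=e(\theta_{jl})z_jz_l,\qquad z_1z_1^*+\ldots+z_nz_n^*=1.
\end{equation*}
Restricted to the points $(t_1,\ldots,t_n)$ with nonnegative coordinates, the generators are $z_j=t_ju_j$, where $u_j$ are the standard generators of $N_\theta$. The group $\bZ/q$ acts by $z_j\mapsto\zeta z_j$. The even sphere $\sph{2n}{\theta}$ is the unreduced suspension of $\sph{2n-1}{\theta}$. On it we consider only the antipodal action of $\bZ/2$, which also reverses the suspension coordinate. For $n=2$ we identify $\theta$ with $\theta_{12}$.

\section{Fields and the Jiang-Su algebra}\label{se:fields}

The Jiang-Su algebra $\cZ$ is simple and nuclear, has a unique tracial state $\tau_\cZ$, and has $K_0(\cZ)=\bZ[1]$ and $K_1(\cZ)=0$. It has stable rank one, strict comparison and approximately inner flip, and $\cZ\cong\cZ\otimes\cZ\cong\cZ^{\otimes\infty}$ \cite{js,ror-z}. Groups always act trivially on it. The unitary groups of $M_m(\cZ)$ are connected and carry the de la Harpe-Skandalis determinant \cite{hs}, which is the continuous homomorphism
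\begin{equation*}
\Det:U(M_m(\cZ))\to\bR/\bZ,\qquad \Det e(h)=\tau_\cZ(h)+\bZ.
\end{equation*}
For a unitary over $\cZ_\infty$, we let $\Det$ denote the sequence of determinants of a unitary lift, modulo null sequences. A morphism $\mu:P\to\cZ$ \emph{induces} the trace $\tau_\cZ\circ\mu$. A morphism $\mu:P\to\cZ_\infty$ \emph{induces} $\tau$ if $\tau_\cZ(\mu(a)_j)\to\tau(a)$ for all $a$.

\begin{definition}
A pair $(P,\tau)$ is \emph{admissible} if $P$ is nuclear and satisfies the UCT, both $K$-groups of $P$ are free of finite rank, and $\tau$ is a faithful tracial state taking integer values on $K_0(P)$.
\end{definition}

We first extract what we need from \cite{cgstw}.

\begin{proposition}\label{pr:class}
Let $(P,\tau)$ be admissible, and let $w_1,\ldots,w_r$ be unitaries over $P$ whose classes form a basis of $K_1(P)$.
\begin{enumerate}[(1)]
\item For any $d_i\in\bR/\bZ$, there is a morphism $\mu:P\to\cZ$ inducing $\tau$ with $\Det\mu(w_i)=d_i$.
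\item If $\mu,\nu:P\to\cZ_\infty$ both induce $\tau$ and $\Det\mu(w_i)=\Det\nu(w_i)$ for all $i$, then $\mu$ and $\nu$ are unitarily equivalent.
\end{enumerate}
\end{proposition}
\begin{proof}
The invariant $\underline KT_u$ of \cite{cgstw} consists of total $K$-theory with the class of the unit, the space $\Aff$ of continuous affine functions on tracial states, and the Hausdorffized algebraic $K_1$-group $\overline K{}_1^{\mathrm{alg}}$, together with the natural maps between them. The last group is an extension of $K_1$ by the quotient of $\Aff$ by the closed image of $K_0$. For nuclear $P$ satisfying the UCT, every morphism $\underline KT_u(P)\to\underline KT_u(\cZ)$ that pulls $\tau_\cZ$ back to a faithful trace comes from an embedding \cite[Theorem B]{cgstw}. Moreover, two full morphisms $P\to\cZ_\infty$ that agree on $\underline KT_u$ are unitarily equivalent \cite[Theorems 1.1 and 9.1]{cgstw}. As $K_*(P)$ is free, maps on total $K$-theory amount to maps on $K_0$ and $K_1$, and their compatibility with $\overline K{}_1^{\mathrm{alg}}$ imposes no further conditions.

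(1): Use $\tau_*$ on $K_0$, zero on $K_1$, and evaluation at $\tau$ on $\Aff$. The classes $[w_i]$ split the extension defining $\overline K{}_1^{\mathrm{alg}}(P)$, so we may send them to the given $d_i\in\bR/\bZ=\overline K{}_1^{\mathrm{alg}}(\cZ)$.

(2): Both morphisms are full, by strict comparison and faithfulness of $\tau$. Every trace on $\cZ_\infty$ vanishes on the sequences $(x_j)$ with $\tau_\cZ(x_j)\to0$ \cite[Theorem 6]{ozawa}, so $\mu$ and $\nu$ agree on traces. They agree on $K_0$ because projections over $\cZ$ are classified by their integer traces.

Each $M_m(\cZ)$ has finite exponential length \cite{lin-exp}. Hence every unitary $y$ over $\cZ_\infty$ is a finite product $\prod_l e(h_l)$, and $K_1(\cZ_\infty)=0$. If $\Det y=0$, then the sequence of traces of $\sum_l h_l$ differs from a bounded sequence of integers by a null sequence. The affine function given by $\sum_l h_l$ thus comes from $K_0(\cZ_\infty)$, so $[y]=0$ in $\overline K{}_1^{\mathrm{alg}}(\cZ_\infty)$. Taking $y=\mu(w_i)\nu(w_i)^*$ shows that $\mu$ and $\nu$ agree on $\overline K{}_1^{\mathrm{alg}}$.
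\end{proof}

Continuous embeddings of fields into properly infinite algebras were constructed in \cite{hr,kp}. We need the following counterpart for $\cZ$. The second step of its proof is in the spirit of Lin's basic homotopy lemma \cite{lin-htpy}.

\begin{proposition}\label{pr:paths}
Let $\cP$ be a $C[0,1]$-algebra with admissible fibers $(P_s,\tau_s)$. Assume that each $\cP\to P_s$ is an isomorphism on $K$-theory and that $s\mapsto\tau_s(a_s)$ is continuous for all $a\in\cP$. Then any morphisms $\mu_0:P_0\to\cZ$ and $\mu_1:P_1\to\cZ$ inducing $\tau_0$ and $\tau_1$ belong to a family of morphisms $\mu_s:P_s\to\cZ$ inducing $\tau_s$, with $s\mapsto\mu_s(a_s)$ norm-continuous for all $a\in\cP$.
\end{proposition}
\begin{proof}
Fix a dense sequence $(a_m)$ in the unit ball of $\cP$. The metric
\begin{equation*}
d(\mu,\nu):=\sum_m2^{-m}\|\mu(a_m)-\nu(a_m)\|
\end{equation*}
on $\Hom(\cP,\cZ)$ is complete, and unitary conjugation is isometric. Choose unitaries $w_i$ and projections $p_l$ over $\cP$ giving bases of $K_1(\cP)$ and $K_0(\cP)$. Such projections exist: $K_0(\cP)=\bZ[1]\oplus\ker(\tau_0)_*$, and any class is represented by a projection after adding a multiple of $[1]$. Choose paths $d_i(s)$ in $\bR/\bZ$ from $\Det\mu_0(w_i)$ to $\Det\mu_1(w_i)$, and set
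\begin{equation*}
E_s:=\{\mu:P_s\to\cZ\ |\ \mu\text{ induces }\tau_s,\ \Det\mu(w_i)=d_i(s)\text{ for all }i\}\subseteq\Hom(\cP,\cZ).
\end{equation*}
These sets are closed and invariant under conjugation, and they are nonempty by Proposition \ref{pr:class}(1). If $s_j\to s$, then a sequence of elements of $E_{s_j}$ defines a morphism $\cP\to\cZ_\infty$ that factors through $P_s$, induces $\tau_s$, and has determinants $d_i(s)$.

\smallskip
{\bf Step 1.} \emph{For each $\varepsilon>0$ there is $\delta>0$ such that if $|s-s'|<\delta$, then any $\mu\in E_s$ has a unitary conjugate within $\varepsilon$ of any $\nu\in E_{s'}$.}

Otherwise, a sequence of counterexamples with convergent parameters would contradict Proposition \ref{pr:class}(2). In particular, every unitary orbit in $E_s$ is dense, and $s\mapsto E_s$ is lower semicontinuous.

\smallskip
{\bf Step 2.} \emph{For each $\varepsilon>0$ there is $\delta(\varepsilon)\in(0,\varepsilon)$ with the following property. If $\mu,\nu$ lie in the same $E_s$, $d(\mu,\nu)<\delta(\varepsilon)$ and $\eta>0$, then some path in $E_s$ starts at $\mu$, stays within $\varepsilon$ of $\mu$, and ends within $\eta$ of $\nu$.}

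Suppose that for some $\varepsilon$ there are counterexamples $\mu^j,\nu^j\in E_{s_j}$ and $\eta_j$, with $d(\mu^j,\nu^j)\to0$. We may assume that $s_j\to s$ and $\eta_j\to0$. Let $\overline\mu:P_s\to\cZ_\infty$ be given by $(\mu^j)$. By Step 1 there are unitaries $u_j$ with $d(\Ad u_j\circ\mu^j,\nu^j)<\eta_j/3$, and $u=(u_j)$ commutes with the range of $\overline\mu$.

For a unitary $z$ commuting with the entries of a projection $p$, write $b(p,z):=pz+1-p$. This is multiplicative in $z$. The algebra $P_{s_j}\otimes C(\bS^1)$ is admissible for the product of $\tau_{s_j}$ with Haar measure. If $z$ denotes the coordinate of $\bS^1$, then the $w_i$ and the $b(p_l,z)$ give a basis of its $K_1$-group. Let $(c_{lj})_j$ represent $\Det b(\overline\mu(p_l),u)$. Proposition \ref{pr:class}(1) gives morphisms
\begin{equation*}
\rho_j:P_{s_j}\otimes C(\bS^1)\to\cZ,\qquad \rho_j|_{P_{s_j}}\in E_{s_j},\qquad \Det\rho_j(b(p_l,z))=-c_{lj}.
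\end{equation*}
After conjugation, $\rho_j|_{P_{s_j}}$ is within $\eta_j/3$ of $\mu^j$. The unitaries $y_j:=u_j\rho_j(z)$ then satisfy
\begin{equation}\label{eq:end}
d(\Ad y_j\circ\mu^j,\nu^j)<\eta_j.
\end{equation}
Furthermore, $y=(y_j)$ commutes with the range of $\overline\mu$, and $\Det b(\overline\mu(p_l),y)=0$ for all $l$.

Take a positive contraction in $\cZ$ whose distribution is Lebesgue measure on $[0,1]$, as provided by Proposition \ref{pr:class}(1). Let $h_j$ be its copy in a sufficiently distant factor of $\cZ\cong\cZ^{\otimes\infty}$. A diagonal choice ensures that $h=(h_j)$ commutes with every $x\in C^*(\overline\mu(P_s),y)$ and that $\tau_\cZ(x_je(mh_j))\to0$ for such $x$ and all integers $m\ne0$. Extend $\overline\mu$ to $P_s\otimes C(\bS^1)$ in two ways, by $z\mapsto e(h)$ and by $z\mapsto ye(h)$. Both extensions induce the product trace, and they have the same determinants. By Proposition \ref{pr:class}(2), there is a unitary $v$ commuting with the range of $\overline\mu$ such that
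\begin{equation*}
y=e(vhv^*)\,e(-h).
\end{equation*}
The paths $t\mapsto e(tv_jh_jv_j^*)e(-th_j)$ start at $1$ and asymptotically commute with $\mu^j(a)$ for each $a$, uniformly in $t\in[0,1]$. Their endpoints approach $y_j$, so we may append short paths to make them end at $y_j$. For large $j$, conjugating $\mu^j$ along this path stays within $\varepsilon$ of $\mu^j$. In view of \eqref{eq:end}, this is a contradiction.

\smallskip
{\bf Step 3.} \emph{Conclusion.}

If $\mu,\nu\in E_s$ and $d(\mu,\nu)<\delta(\varepsilon/2)$, apply Step 2 repeatedly, using the tolerance $2^{-m}\varepsilon$ and $\eta=\delta(2^{-m-1}\varepsilon)$ at the $m$th stage. Concatenation yields a path in $E_s$ from $\mu$ to $\nu$ that stays within $\varepsilon$ of $\mu$. Thus the sets $E_s$ are equi-locally path connected. Each is also path connected, since unitary orbits are path connected and dense.

Michael's selection theorem \cite[Theorem 1.2]{michael} applies to a lower semicontinuous map from a one-dimensional paracompact space to an equi-locally path connected family of nonempty, closed, path connected subsets of a complete metric space. It says that every continuous selection over a closed subset extends to the whole space. We apply it to $s\mapsto E_s$ and $\{0,1\}\subset[0,1]$.
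\end{proof}

A constant field with a linear path of traces gives the following.

\begin{corollary}\label{cor:htpy}
Let $P$ be nuclear, satisfy the UCT, and have free $K$-groups of finite rank. Then two embeddings $P\to\cZ$ that agree on $K_0$ are homotopic. In particular, every endomorphism of $\cZ$ is homotopic to the identity.\qed
\end{corollary}

\section{Deformations up to homotopy}\label{se:def}

Throughout this section, $H$ is a compact connected Lie group with maximal torus $T$, and $\Lambda_H\le\Lambda$ is the group of characters of $T$ that extend to $H$. A deformation along a subtorus is also a deformation along $T$, so maximality is no restriction. We will compare forms that agree on $\Lambda_H$. The rank of $\Lambda_H$ is the dimension of the center of $H$, so this condition is vacuous when that dimension is at most one.

Passing to a finite cover of $H$ enlarges $\Lambda$ and $\Lambda_H$ by finite index. Forms extend uniquely, and deformations of $H$-algebras do not change. In the proofs we may therefore assume that
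\begin{equation}\label{eq:split}
H=H'\times S,\qquad T=T'\times S,\qquad \Lambda_H=\widehat S,
\end{equation}
with $H'$ simply connected and $S$ a torus. We make this assumption in the constructions and lemmas below. Then $K^*(H)$ is free of finite rank \cite{hodgkin}.

Let $T\times T$ act on $H$ by $h\mapsto tht'$, so that $f\in C(H)[\kappa,\lambda]$ means $f(tht')=\kappa(t)f(h)\lambda(t')$. For forms $\theta$ and $\phi$, set
\begin{equation*}
P(\theta,\phi):=C(H)_{(-\theta)\oplus\phi}\subseteq C(H)\otimes N_{-\theta}\otimes N_\phi,\qquad f^{\theta,\phi}:=f\otimes u_{-\theta}^\kappa\otimes u_\phi^\lambda.
\end{equation*}
The algebras $P(\theta,\theta)$ are Rieffel's quantum groups \cite{rief-toral}, and the $P(\theta,\phi)$ are the bi-Galois objects between them (cf.\ \cite{bichon}). We recall their structure maps.

Let $\alpha$ be an action of $H$ on $A$. Suppose that $a\in A[\lambda]$ generates a finite-dimensional $H$-module; such elements span a dense subspace of $A$. Using a weight basis of that module, write $\alpha_h(a)=\sum_if_i(h)a_i$ with $a_i\in A[\kappa_i]$ and $f_i\in C(H)[\kappa_i,\lambda]$. Then
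\begin{equation}\label{eq:coact}
\delta_{\theta,\phi}:A_\phi\to A_\theta\otimes P(\theta,\phi),\qquad a^\phi\mapsto\sum_ia_i^\theta\otimes f_i^{\theta,\phi}
\end{equation}
defines a morphism. Indeed, $\kappa\mapsto u_\theta^\kappa\otimes u_{-\theta}^\kappa$ is a unitary representation of $\Lambda$, so $b\mapsto b\otimes u_\theta^\kappa\otimes u_{-\theta}^\kappa$ for $b\in A[\kappa]$ defines a morphism on $A$. Up to the order of the tensor factors, \eqref{eq:coact} is the coaction $A\to A\otimes C(H)$ followed by this morphism, tensored with $\id_{N_\phi}$.

In the same way, the coproduct of $C(H)$ yields morphisms $\Delta:P(\psi,\phi)\to P(\psi,\theta)\otimes P(\theta,\phi)$. Restriction to $T\subseteq H$ maps $P(\theta,\phi)$ onto $C(T)_{(-\theta)\oplus\phi}\cong N_{\phi-\theta}$. For $\phi=\theta$ this is $C(T)$, and evaluation at $1$ gives the counit $\epsilon(f^{\theta,\theta})=f(1)$. The undeformed identities give
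\begin{equation}\label{eq:coassoc}
(\delta_{\psi,\theta}\otimes\id)\delta_{\theta,\phi}=(\id\otimes\Delta)\delta_{\psi,\phi},\qquad(\id\otimes\epsilon)\delta_{\theta,\theta}=\id.
\end{equation}
Finally, $\tau:=\int_H\otimes\tr\otimes\tr$ is a faithful tracial state on $P(\theta,\phi)$. It satisfies $\tau(f^{\theta,\phi})=\int_Hf$, and hence $(\tau\otimes\tau)\Delta=\tau$.

The next lemma is where the nonabelian symmetry is used. The projections of non-integral trace in $N_{\phi-\theta}$ do not extend over $H$.

\begin{lemma}\label{le:adm}
If $\theta$ and $\phi$ agree on $\Lambda_H$, then $(P(\theta,\phi),\tau)$ is admissible. On $K_0(P(\theta,\theta))$ we have $\tau_*=\epsilon_*$.
\end{lemma}
\begin{proof}
Put $\Theta:=(-\theta)\oplus\phi$. By Lemma \ref{le:k}, applied to the path $s\Theta$, only the claims about $\tau_*$ need proof. A projection $p$ over $P(\theta,\phi)$ is a continuous projection-valued function on the connected space $H$. Hence $\tr p(h)$ is constant, and $\tau(p)=\tr(p|_T)$, where $p|_T$ is viewed as a projection over $N_{\phi-\theta}$. When $\phi=\theta$ this is the rank $\epsilon_*[p]$.

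Let $\cP$ and $\cA$ be the fields of Lemma \ref{le:k} for $H$ and $T$, respectively, along $s\Theta$. There is a restriction morphism $\cP\to\cA$. Since $\phi-\theta$ vanishes on $\widehat S$, there is also a constant embedding $C(S)\to\cA$. Lift $[p]$ to $K_0(\cP)$ and let $x\in K_0(\cA)$ be the image of the lift. At $s=0$, the class $x$ is the restriction to $T$ of a class on $H$.

The inclusion $T'\to H'$ is a pointwise product of loops in a simply connected group, and so it is nullhomotopic. Thus the value of $x$ at $s=0$ comes from $K_0(C(S))$. Evaluation at $0$ is injective on $K_0(\cA)$, so $x$ itself comes from $K_0(C(S))$, and therefore so does $[p|_T]$. Any tracial state on $C(S)$ is integer-valued on $K_0$.
\end{proof}

Call a morphism $P(\theta,\phi)\to\cZ$ a \emph{Haar embedding} if it induces $\tau$. By Lemma \ref{le:adm} and Proposition \ref{pr:class}, Haar embeddings exist whenever $\theta$ and $\phi$ agree on $\Lambda_H$.

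\begin{lemma}\label{le:null}
Every Haar embedding of $P(\theta,\theta)$ is homotopic to the counit $\epsilon:P(\theta,\theta)\to\bC\subset\cZ$.
\end{lemma}
\begin{proof}
By Corollary \ref{cor:htpy} and Lemma \ref{le:adm}, it suffices to find one embedding homotopic to $\epsilon$. Let $D$ be an $\Ad$-invariant closed ball about $0$ in the Lie algebra of $H$ with $\exp D=H$. Set $X:=T\times D$, with the $T\times T$-action
\begin{equation*}
(x,\xi)\mapsto(txt',\Ad(t')^{-1}\xi).
\end{equation*}
The surjection $(x,\xi)\mapsto x\exp\xi$ is equivariant, so it embeds $P(\theta,\theta)$ in $C(X_\Theta)$, where $\Theta=(-\theta)\oplus\theta$. Scaling $\xi$ to $0$ gives a homotopy from the identity of $C(X_\Theta)$ to a retraction onto the subalgebra $C(T)_\Theta=C(T)$ of functions independent of $\xi$. Together with Lemma \ref{le:k}, this shows that $C(X_\Theta)$ is admissible for the trace given by $\tr$ and any probability measure of full support. Choose an embedding $\rho:C(X_\Theta)\to\cZ$.

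The embedding $\rho|_{P(\theta,\theta)}$ is homotopic to restriction to $T$ followed by $\rho|_{C(T)}$. Every embedding $C(T)\to\cZ$ induces the rank on $K_0$. By Corollary \ref{cor:htpy}, $\rho|_{C(T)}$ is therefore homotopic to an embedding of the form $C(T)\subset C([0,1]^{\dim T})\to\cZ$, and hence to evaluation at $1$.
\end{proof}

\begin{theorem}\label{th:stable}
Let a compact connected Lie group $H$ act on $A$, and let a compact group $G$ act on $A$ commuting with $H$. If the forms $\phi$ and $\theta$ agree on $\Lambda_H$, then $A_\phi\otimes\cZ$ and $A_\theta\otimes\cZ$ are $G$-equivariantly homotopy equivalent.
\end{theorem}
\begin{proof}
For a morphism $\mu$ on $P(\theta,\phi)$, put $\Phi_\mu:=(\id\otimes\mu)\delta_{\theta,\phi}$. This is $G$-equivariant and depends continuously on $\mu$. Fix an isomorphism $m:\cZ\otimes\cZ\to\cZ$. We show that for every Haar embedding $\mu$, the morphism
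\begin{equation*}
\overline\Phi_\mu:=(\id\otimes m)(\Phi_\mu\otimes\id_\cZ):A_\phi\otimes\cZ\to A_\theta\otimes\cZ
\end{equation*}
is an equivalence.

Let $\nu$ be a Haar embedding of $P(\phi,\theta)$. Then $(\nu\otimes\mu)\Delta$ is a Haar embedding of $P(\phi,\phi)$ into $\cZ\otimes\cZ\cong\cZ$. By \eqref{eq:coassoc} and Lemma \ref{le:null},
\begin{equation*}
(\Phi_\nu\otimes\id)\Phi_\mu=\Phi_{(\nu\otimes\mu)\Delta}\simeq\id_{A_\phi}\otimes1\otimes1.
\end{equation*}
So $\overline\Phi_\nu\overline\Phi_\mu$ is homotopic to the tensor product of $\id_{A_\phi}$ with an endomorphism of $\cZ$, and hence to the identity by Corollary \ref{cor:htpy}. The same applies to $\overline\Phi_\mu\overline\Phi_\nu$.
\end{proof}

\begin{remark}
The hypothesis on $\Lambda_H$ cannot be dropped. If $H=T$ is a $2$-torus, $A=C(T)$ and $\theta$ is irrational, then $A_\theta$ has a projection of irrational trace. Thus there is no morphism at all from $A_\theta$ to $A\otimes\cZ$.
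\end{remark}

To remove $\cZ$, we use the fact that irrational tori absorb it. The central sequences in the next proof are of the kind used by Blackadar, Kumjian and R{\o}rdam \cite{bkr}.

\begin{lemma}\label{le:absorb}
Let $G\le T$ be finite, let $\Gamma\le\Lambda$ satisfy $\theta(\Gamma,\Gamma)\not\subseteq\bQ$, and put $N:=C^*(u_\theta^\gamma\ |\ \gamma\in\Gamma)$. Then $\iota:N\to N\otimes\cZ$, $a\mapsto a\otimes1$, is an equivalence.
\end{lemma}
\begin{proof}
Choose $\lambda,\kappa\in|G|\Gamma$ with $\theta(\lambda,\kappa)$ irrational, and a basis $(\gamma_i)$ of $\Gamma$. Consider the homomorphism
\begin{equation*}
L(x,y):=\big(e(x\theta(\lambda,\gamma_i)),\,e(y\theta(\kappa,\gamma_i))\big)_i
\end{equation*}
from $\bZ^2$ to a torus. By Weyl's theorem, $e(p(x,y))$ has mean zero over $\bZ^2$ whenever the coefficient of $xy$ in the real polynomial $p$ is irrational. Hence $\big(L(x,y),e(xy\theta(\lambda,\kappa))\big)$ is equidistributed in $\overline{L(\bZ^2)}\times\bS^1$, and it tends to $(1,e(\sqrt2))$ along some sequence $(x_j,y_j)$. The sequences $(u^{x_j\lambda})$ and $(u^{y_j\kappa})$ then generate an irrational rotation algebra in $(N^G)_\infty\cap N'$. That algebra is simple, infinite-dimensional and of real rank zero \cite{bkr}, so it contains $\cZ$ unitally \cite[Corollary 3.5]{er}. We obtain $\sigma:\cZ\to(N^G)_\infty\cap N'$.

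Given a finite subset of $\cZ$, choose a unitary $y=\prod_le(h_l)\in\cZ\otimes\cZ$ with $y^*(1\otimes z)y$ close to $z\otimes1$ on that subset. Apply $\sigma\otimes\id$ to the $h_l$, lift the results to self-adjoint sequences in $N^G\otimes\cZ$, and scale the lifts by $t\in[0,1]$. A diagonal choice produces paths of unitaries $v_j(t)\in N^G\otimes\cZ$ with $v_j(0)=1$ and
\begin{equation*}
\sup_t\|[v_j(t),\iota(a)]\|\to0,\qquad\operatorname{dist}\big(v_j(1)^*bv_j(1),\iota(N)\big)\to0
\end{equation*}
for all $a\in N$ and $b\in N\otimes\cZ$. By the one-sided intertwining argument \cite[Proposition 2.3.5 and its proof]{ror-book}, after passing to a subsequence the morphisms $\Ad(v_1(1)\cdots v_j(1))\circ\iota$ converge to an isomorphism. Concatenating the paths $\Ad(v_1(1)\cdots v_{j-1}(1)v_j(t))\circ\iota$ gives an equivariant homotopy from $\iota$ to that isomorphism.
\end{proof}

Now let $X$ be a closed smooth $H$-manifold. For $x\in X$, let $\Lambda_x\le\Lambda$ consist of the characters trivial on the stabilizer of $x$ in $T$. The functions in \eqref{eq:functions} take their value at $x$ in $C^*(u^\lambda\ |\ \lambda\in\Lambda_x)$. Define the \emph{rational locus}
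\begin{equation*}
R(\theta):=\{x\in X\ |\ \theta(\Lambda_x,\Lambda_x)\subseteq\bQ\}.
\end{equation*}

\begin{theorem}\label{th:unstable}
Let $H$ be a compact connected Lie group, $G$ a finite subgroup of its center, and $X$ a closed smooth $H$-manifold. Suppose that $\phi$ and $\theta$ agree on $\Lambda_H$ and on $\Lambda_x$ for every $x\in R(\theta)$.
\begin{enumerate}[(1)]
\item There is a $G$-equivariant morphism $\Psi:C(X_\phi)\to C(X_\theta)$ such that $\Psi\otimes\id_\cZ$ is an equivalence. In particular, $\Psi$ is an isomorphism on $K$-theory.
\item If also $R(\phi)=R(\theta)$, then $\Psi$ can be chosen to be a $G$-equivariant homotopy equivalence.
\end{enumerate}
\end{theorem}
\begin{proof}
Give $X$ a finite $T$-CW structure \cite{illman}. Stabilizers can only grow on the boundary of a cell, so $Y:=R(\theta)$ is a subcomplex. For any $T$-CW pair $(X',X'')$, the space $X'\times[0,1]$ retracts equivariantly onto $X'\times\{0\}\cup X''\times[0,1]$. By \eqref{eq:functions}, restriction from $X'$ to $X''$ is therefore a fibration for every form, both before and after tensoring with $\cZ$.

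Put $\theta_s:=(1-s)\phi+s\theta$ and $B_s:=C(X_{\theta_s})$. The restriction of $\theta_s$ to $\Lambda_y$ does not depend on $s$ for $y\in Y$. Products and norms in \eqref{eq:functions} are computed pointwise, so $f^{\theta_s}\mapsto f^\phi$ identifies all of the algebras $C(Y_{\theta_s})$ with a single algebra $Q$. Let $r_s:B_s\to Q$ be restriction, and define
\begin{equation*}
B_s^\sharp:=\{b\in B_s\otimes\cZ\ |\ (r_s\otimes\id)(b)\in Q\otimes1\}.
\end{equation*}
This is the pullback of $B_s\otimes\cZ\to Q\otimes\cZ\leftarrow Q$.

\smallskip
{\bf Step 1.} \emph{The inclusion $B_1\to B_1^\sharp$ is an equivalence.}

The same inclusion is defined with $X$ replaced by any subcomplex containing $Y$, and for $Y$ itself it is the identity. Attach the remaining cells $T/K\times D^m$ one at a time. Set $N:=C^*(u_\theta^\lambda\ |\ \lambda\in K^\perp)$. Attaching the cell pulls the two algebras back along the respective fibrations
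\begin{equation*}
C(D^m,N)\to C(\bS^{m-1},N)\qquad\text{and}\qquad C(D^m,N\otimes\cZ)\to C(\bS^{m-1},N\otimes\cZ).
\end{equation*}
The cell is not in $Y$, so $N\to N\otimes\cZ$ is an equivalence by Lemma \ref{le:absorb}. Lemma \ref{le:glue} completes the induction.

\smallskip
{\bf Step 2.} \emph{Proof of (1).}

By Lemmas \ref{le:k} and \ref{le:adm}, Proposition \ref{pr:paths} applies to the field with fibers $P(\theta_s,\phi)$. We obtain a continuous family $\mu_s$ of Haar embeddings. In the notation of \eqref{eq:coact}, the morphisms $(r_s\otimes\id)\Phi_{\mu_s}:B_0\to Q\otimes\cZ$ are given by
\begin{equation*}
a^\phi\mapsto\sum_i(a_i|_Y)^\phi\otimes\mu_s(f_i^{\theta_s,\phi}),
\end{equation*}
so they form a homotopy. By Lemma \ref{le:null}, the one at $s=0$ is homotopic to $r_0\otimes1$. Since $r_1\otimes\id$ is a fibration, $\Phi_{\mu_1}$ is homotopic to a morphism $\Phi'$ with $(r_1\otimes\id)\Phi'=r_0\otimes1$. In particular, $\Phi'$ takes values in $B_1^\sharp$.

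Step 1 now gives $\Psi:B_0\to B_1$ with $\Psi\otimes1\simeq\Phi'$ inside $B_1^\sharp$. Then $r_1\Psi\simeq r_0$, and since $r_1$ is a fibration we can arrange that $r_1\Psi=r_0$. From $\Psi\otimes1\simeq\Phi_{\mu_1}$ and Corollary \ref{cor:htpy} we get $\Psi\otimes\id_\cZ\simeq\overline\Phi_{\mu_1}$. The latter is an equivalence by the proof of Theorem \ref{th:stable}.

\smallskip
{\bf Step 3.} \emph{Proof of (2).}

Because $r_1\Psi=r_0$, Lemma \ref{le:glue} shows that $\Psi\otimes\id_\cZ$ restricts to an equivalence $B_0^\sharp\to B_1^\sharp$. If $R(\phi)=Y$, then Step 1 also applies to $B_0\to B_0^\sharp$. It follows that $\Psi$ is an equivalence.
\end{proof}

Call $\theta$ \emph{generic} for $X$ if $\theta(\Lambda_x,\Lambda_x)\not\subseteq\bQ$ whenever $\Lambda_x$ has rank at least two. The non-generic forms lie in a countable union of affine hyperplanes.

\begin{corollary}\label{cor:generic}
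Let $H$, $G$ and $X$ be as in Theorem \ref{th:unstable}, and assume that the center of $H$ has dimension at most one. Then all generic deformations $C(X_\theta)$ are $G$-equivariantly homotopy equivalent. Each of the three local-triviality dimensions of $C(X_\theta)$ is constant on the generic forms and attains its minimum there. The dimensions of $C(X_\theta)\otimes\cZ$ do not depend on $\theta$ at all.
\end{corollary}
\begin{proof}
For generic $\theta$, the set $R(\theta)$ consists of the points where $\Lambda_x$ has rank at most one. All forms vanish on such lattices and on $\Lambda_H$. So part (1) of Theorem \ref{th:unstable} applies to every $\phi$, and part (2) to every generic $\phi$. The last claim follows from Theorem \ref{th:stable}.
\end{proof}

\section{Noncommutative spheres}\label{se:sph}

We now specialize to $\theta$-spheres. Throughout, $q\ge2$, and $q=2$ if the dimension $k$ is even.

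\begin{theorem}\label{th:spheres}
If $\phi_{jl}=\theta_{jl}$ whenever $\theta_{jl}$ is rational, then there is a $\bZ/q$-equivariant morphism $\sph{k}{\phi}\to\sph{k}{\theta}$. If $\phi_{jl}=\theta_{jl}$ whenever either number is rational, then the two spheres are $\bZ/q$-equivariantly homotopy equivalent.
\end{theorem}
\begin{proof}
For $k=2n-1$, take $H=U(n)$ and let $G$ be the scalar subgroup $\bZ/q$. The lattice $\Lambda_H$ has rank one. We have $\Lambda_x=\bZ^F$, where $F$ is the set of nonzero coordinates of $x$. So $x\in R(\theta)$ exactly when $\theta_{jl}\in\bQ$ for all $j,l\in F$, and Theorem \ref{th:unstable} applies. For even $k$, suspend the morphisms and homotopies.
\end{proof}

At a rational entry there are finite-dimensional representations, and their determinants give an obstruction. The next result extends the case $r=q$, proved by a different method in \cite[\S4]{cp}.

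\begin{proposition}\label{pr:infinite}
If $\theta=a/r$ is in lowest terms and $\gcd(r,q)>1$, then $\sdim{\sph{3}{\theta}}{\bZ/q}=\infty$.
\end{proposition}
\begin{proof}
Let $\ell$ be a prime dividing both $r$ and $q$. Put $\omega:=e(a/r)$ and $\zeta:=\omega^{r/\ell}$, so that $\zeta$ is a primitive $\ell$th root of unity. Choose unitaries $U,V$ generating $M_r$ with $VU=\omega UV$, and consider the representations
\begin{equation*}
\pi_{t,z}:\quad z_1\mapsto\sqrt{1-t}\,U,\qquad z_2\mapsto\sqrt t\,zV,\qquad(t,z)\in[0,1]\times\bS^1.
\end{equation*}
Conjugation by $U^*V$ multiplies both $U$ and $V$ by $\omega$. Hence some scalar multiple $W$ of $(U^*V)^{r/\ell}$ satisfies $W^\ell=1$ and implements the action of $\zeta$ in every $\pi_{t,z}$. Say that $y\in M_r$ has \emph{degree one} if $WyW^*=\zeta y$. Such a matrix maps $F_j:=\ker(W-\zeta^j)$ to $F_{j+1}$ for $j\in\bZ/\ell$. As $U$ has degree one, every $F_j$ has dimension $r/\ell$. For invertible $y$ of degree one, define
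\begin{equation*}
\chi_j(y):=\frac{\det(U^*y|_{F_{j+1}})}{\det(U^*y|_{F_j})}\in\bC^\times.
\end{equation*}
These numbers satisfy
\begin{equation}\label{eq:chi}
\prod_j\chi_j(y)=1,\qquad\chi_{j+1}(UyU^*)=\chi_j(y),\qquad\chi_j(U)=1,\qquad\chi_j(V)=\zeta.
\end{equation}
The last identity holds because $U$ maps $F_j$ onto $F_{j+1}$ and $U^*(U^*V)U=\omega U^*V$. Moreover, if two such matrices $y,y'$ commute, then $\chi_j(y)=\chi_j(y')$. Indeed, $y$ intertwines the restrictions of $y^{-1}y'$ to $F_j$ and $F_{j+1}$, so those restrictions have the same determinant.

Suppose now that $\sph{3}{\theta}$ contains elements $a_i$ as in \eqref{eq:tuple}. The matrices $\pi_{t,z}(a_i)$ are commuting, normal and of degree one, and they have no common kernel. So some linear combination $y$ of them is invertible. The number $\chi_j(t,z):=\chi_j(y)$ does not depend on the combination chosen, and it is therefore continuous in $(t,z)$. At $t=0$ the matrix $y$ commutes with $U$, and at $t=1$ it commutes with $V$. Thus $\chi_j(0,z)=1$ and $\chi_j(1,z)=\zeta$.

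Write $\chi_j=e(m_j)$ for the unique continuous $m_j:[0,1]\times\bS^1\to\bC$ vanishing at $t=0$. Each $m_j(1,z)$ is independent of $z$. Since $\Ad U\circ\pi_{t,z}=\pi_{t,\overline\omega z}$, the identities \eqref{eq:chi} and uniqueness of lifts give
\begin{equation*}
\sum_jm_j=0,\qquad m_{j+1}(t,\overline\omega z)=m_j(t,z).
\end{equation*}
The numbers $m_j(1,z)$ are therefore all equal and sum to zero. This forces $\zeta=1$, a contradiction.
\end{proof}

\begin{theorem}\label{th:slt}
If some entry of $\theta$ is a rational number whose lowest-terms denominator is not coprime to $q$, then $\sdim{\sph{k}{\theta}}{\bZ/q}=\infty$. In all other cases, $\sdim{\sph{k}{\theta}}{\bZ/q}=k$.
\end{theorem}
\begin{proof}
For $j\ne l$, the sphere $\sph{3}{\theta_{jl}}$ is an equivariant quotient of $\sph{k}{\theta}$. The first claim thus follows from Proposition \ref{pr:infinite}.

In the remaining cases, choose $M\equiv1\pmod q$ divisible by the denominators of all rational entries. As in \cite[\S4]{cp}, we use powers of the unitaries: the assignment $z_j\mapsto t_ju_j^M$, suspended if $k$ is even, defines an equivariant morphism $\sph{k}{M^2\theta}\to\sph{k}{\theta}$. Every entry of $M^2\theta$ is an integer or is irrational, and the integers can be replaced by $0$ without changing the algebra. Theorem \ref{th:spheres} with $\phi=0$ therefore gives equivariant morphisms
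\begin{equation*}
C(\bS^k)\to\sph{k}{M^2\theta}\to\sph{k}{\theta}.
\end{equation*}
There is an equivariant map $\bS^k\to E_k(\bZ/q)$, because $\bS^k$ is a free complex of dimension $k$ and the target is $(k-1)$-connected. So the strong dimension is at most $k$.

The lower bound is Passer's theorem. For $q=2$ it is \cite[Corollary 3.8]{passer}. For odd $k$, an equivariant morphism $C(\bS^k)\to\sph{k}{\theta}$ is nonzero on $K_1$ \cite[Corollary 4.12]{passer}. If the strong dimension were less than $k$, then an equivariant map $E_{k-1}(\bZ/q)\to\bS^k$ would produce such a morphism factoring through $C(E_{k-1}(\bZ/q))$. That map is nullhomotopic for dimension reasons, so the morphism would vanish on $K_1$.
\end{proof}

For $k\ge3$ both values in Theorem \ref{th:slt} occur densely, so the strong dimension is nowhere continuous in $\theta$. We do not determine the weak and plain dimensions at every parameter, but their generic values follow at once.

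\begin{corollary}
If $n\ge2$ and all off-diagonal entries of $\theta$ are irrational, then
\begin{equation*}
\wdim{\sph{2n-1}{\theta}}{\bZ/2}=\ldim{\sph{2n-1}{\theta}}{\bZ/2}=1,\qquad\sdim{\sph{2n-1}{\theta}}{\bZ/2}=2n-1.
\end{equation*}
\end{corollary}
\begin{proof}
By Theorem \ref{th:spheres}, $\sph{2n-1}{\theta}$ receives an odd morphism from the sphere whose generators $z_j=x_j+iy_j$ anticommute. That sphere has plain dimension $1$ (see \cite[\S2]{cp}), since $(\sum x_j)^2+(\sum y_j)^2=1$. The quotient $C(\bS^1)$ shows that the weak dimension is at least $1$.
\end{proof}

\begin{remark}
Finiteness of $G$ is needed in Theorem \ref{th:unstable}: for irrational $\theta$, no morphism $C(\bS^3)\to\sph{3}{\theta}$ is $\bS^1$-equivariant. At each point $(t_1,t_2)$, the images of the generators would have the form $f_i(u_1^*u_2)u_1$ with $f_i\in C(\bS^1)$ and $|f_1|^2+|f_2|^2=1$. Their commutation makes $[f_1:f_2]$ invariant under an irrational rotation, and hence constant. So $(f_1,f_2)$ is a fixed vector times a nonvanishing function. The winding number of that function is locally constant in $(t_1,t_2)$, yet it is $0$ at $(1,0)$ and $1$ at $(0,1)$.
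\end{remark}

We finish with the limits of this flexibility in dimension three. Regard $\sph{3}{\theta}$ as the algebra of paths $[0,1]\to N_\theta$ that start in $C^*(u_1)$ and end in $C^*(u_2)$, with $z_1=\cos(\pi t/2)u_1$ and $z_2=\sin(\pi t/2)u_2$. By Lemma \ref{le:k} and the commutative case, $K_1(\sph{3}{\theta})\cong\bZ$ is generated by the unitary
\begin{equation*}
Z_\theta:=\begin{pmatrix}z_1&z_2\\-e(-\theta)z_2^*&z_1^*\end{pmatrix}.
\end{equation*}
A morphism $\Psi:\sph{3}{\phi}\to\sph{3}{\theta}$ has \emph{degree} $d$ if $\Psi_*[Z_\phi]=d[Z_\theta]$.

\begin{proposition}\label{pr:rigid}
Let $\Psi:\sph{3}{\phi}\to\sph{3}{\theta}$ have degree $d$. If $\theta$ is rational, or if both paths $\Psi(z_j)$ are continuously differentiable, then $d\theta\in\{0,\pm\phi\}+\bZ$.
\end{proposition}
\begin{proof}
For a unitary $w$ over $\sph{3}{\theta}$, let $I(w)\in\bR$ be the de la Harpe-Skandalis determinant of the path $w(t)$ with respect to $\tr$. It equals $\frac1{2\pi i}\int_0^1\tr(w^*w')\,dt$ when the path is continuously differentiable. The classes of $u_1$ and $u_2$ are independent in $K_1(N_\theta)$, so the functions $\det w(0)$ and $\det w(1)$ on the circle have winding number zero. Let $L_i(w)\in\bR/\bZ$ be the mean of a continuous branch of $\frac1{2\pi\sqrt{-1}}\log\det w(i)$, for $i=0,1$. Then
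\begin{equation*}
J(w):=I(w)+L_0(w)-L_1(w)\in\bR/\bZ
\end{equation*}
is additive and vanishes on exponentials, so it descends to $K_1$.

Consider a continuously differentiable path of pairs $(x_1,x_2)$ satisfying the relations of $\sph{3}{\phi}$, and let $w$ be the corresponding image of $Z_\phi$. For any trace $\sigma$,
\begin{equation}\label{eq:deriv}
\sigma(w^*w')=\sum_{j=1}^2\sigma\big(x_j^*x_j'+x_j(x_j^*)'\big)=\frac d{dt}\,\sigma(x_1^*x_1+x_2^*x_2)=0.
\end{equation}
In particular $I(Z_\theta)=0$, and hence $J(Z_\theta)=\theta$.

Now put $w:=\Psi(Z_\phi)$, so that $J(w)=d\theta$. In every character of $\sph{3}{\phi}$, the determinant of $Z_\phi$ is $1$ or $e(-\phi)$. Thus $L_i(w)\in\{0,-\phi\}$, and it remains to show that $I(w)=0$. In the differentiable case this is \eqref{eq:deriv}.

Suppose that $\theta$ is rational. Then $\tr$ is an average of normalized traces of finite-dimensional representations $\pi$ of $N_\theta$, and it suffices to show that $\det\pi(w(t))$ is constant in $t$. An irreducible finite-dimensional representation of $\sph{3}{\phi}$ is either a character or an evaluation followed by a representation of $N_\phi$. In the latter case, moving the evaluation point to $0$ and applying \eqref{eq:deriv} shows that $Z_\phi$ has determinant $1$. Hence the continuous function $\det\pi(w(t))$ takes values among the powers of $e(\phi)$, and so it is constant.
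\end{proof}

For irrational $\theta$, an equivariant morphism $C(\bS^3)\to\sph{3}{\theta}$ has nonzero degree. Such morphisms exist by Theorem \ref{th:spheres}, but by Proposition \ref{pr:rigid} none of them sends both generators to continuously differentiable paths. The same is true of homotopy equivalences between irrational $3$-spheres with $\theta\notin\pm\phi+\bZ$.

Finally, we obtain the homotopy classification of Matsumoto's spheres. For their isomorphism problem, see \cite{ch-pi}.

\begin{corollary}
The algebras $\sph{3}{\phi}$ and $\sph{3}{\theta}$ are homotopy equivalent if and only if $\theta\in\pm\phi+\bZ$ or both $\phi$ and $\theta$ are irrational.
\end{corollary}
\begin{proof}
In the first case the algebras are isomorphic, and the second case is covered by Theorem \ref{th:spheres}. Conversely, suppose that they are homotopy equivalent and that $\theta$, say, is rational. An equivalence has degree $\pm1$, so Proposition \ref{pr:rigid} gives $\theta\in\{0,\pm\phi\}+\bZ$. If $\theta\in\bZ$, then the character space of $\sph{3}{\phi}$ is homotopy equivalent to $\bS^3$. For $\phi\notin\bZ$ that space is a disjoint union of two circles, so $\phi\in\bZ$ as well.
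\end{proof}

\end{document}
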